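\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Stationary knots of every integer Hopf charge in spin-1 condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stationary solutions of the spin-1 Gross-Pitaevskii equations that have finite energy in $\mathbb R^3$, a nowhere vanishing density, and any prescribed nonzero integer Hopf charge $Q$. In a suitably shaped scalar trap they are given in closed form, for all couplings and all atom numbers. In a purely harmonic trap we prove that they exist for weak repulsion, at aspect ratios close to $4|Q|-2$. We also prove that such weakly nonlinear knots can only emerge from aspect ratios of the form even/odd. For spin-independent attraction and no trap, we give an exact triply periodic solution whose pseudo-spin has Hopf charge four per cell.
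\end{abstract}
\maketitle

\section{Introduction}
Knot solitons are textures whose field lines are closed and linked. They occur in classical field theory \cite{Faddeev}, in liquid crystals, in magnets and in light. A spin-1 Bose-Einstein condensate (BEC) can host them in its polar phase \cite{Kawaguchi}, which is described by a unit vector $\mathbf d$. If the density has no zeros and $\mathbf d$ has a limit at infinity, then $\mathbf d$ defines an element of $\pi_3(S^2)=\mathbb Z$, the Hopf charge. Such knots have been imprinted in experiments \cite{Hall}. The imprinted states are not stationary, and they decay \cite{Ollikainen}.

Stationary knots are harder to find. Liu and Yang \cite{LiuYang} obtained an exact solution of the spin-1 Gross-Pitaevskii equations (GPEs), a twisted half-skyrmion that they call a half-knot. It is periodic in $z$, has infinite energy and requires attraction. Its $\mathbf d$ covers a hemisphere and has no limit at infinity, so its fractional charge is not an element of $\pi_3(S^2)$. Related twisted tubes were later studied in two-component BECs \cite{Tubes}.

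The closest result in $\mathbb R^3$ is due to Liu, Feng and Yang \cite{LiuFengYang}. They built a two-component knot of unit charge from degenerate states of the noninteracting $2{:}1$ oscillator, and treated the interactions numerically. Two-component skyrmions \cite{Skyrmions} and one-component twisted vortex rings \cite{Scalar} have also been computed numerically. Recent rigorous work treats hopfions in frustrated magnets \cite{Bacho}, and componentwise nonnegative solutions of the spin-1 GPEs \cite{WeiZhen}, which carry no Hopf charge. We know of no earlier exact solution or existence proof for a finite-energy stationary knot of the interacting spin-1 GPEs, even with unit charge.

Here we provide both, for every charge. We use the real polar reduction of Ref.~\cite{LiuYang}, and we take from Ref.~\cite{LiuFengYang} the idea of starting at an oscillator degeneracy. The main difficulty is that the Hopf charge depends on the far tails of the wave function, which ordinary perturbation theory does not control. In fact, for $Q\ge2$ the linear limit of our harmonic-trap solutions is not a knot. The interaction is what closes the texture at infinity.

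Section II reduces the equations and gives a formula for the charge. Section III contains the solutions and the selection rule. Section IV summarizes the results and their limits.

\section{Method}
We set $\hbar=M=1$ and take the radial trap frequency to be one. The linear Zeeman term is removed by passing to a rotating spin frame. The stationary GPEs for $\Psi=(\psi_1,\psi_0,\psi_{-1})^{\rm T}$ are
\begin{equation}
\mu\Psi=\Big[-\tfrac12\nabla^2+V+q\hat f_z^2+c_0\rho+c_2\,\mathbf F\cdot\hat{\mathbf f}\Big]\Psi ,
\label{gpe}
\end{equation}
where $\rho=\Psi^\dagger\Psi$, $\mathbf F=\Psi^\dagger\hat{\mathbf f}\Psi$, and $q$ is a uniform quadratic Zeeman shift. Take $\Psi=(-w^*/\sqrt2,\;u,\;w/\sqrt2)^{\rm T}$ with $u$ real. Then $\mathbf F=0$, and for every $c_2$ Eq.~(\ref{gpe}) becomes
\begin{equation}
\big(-\tfrac12\nabla^2+V+c_0\rho\big)u=\mu u,\qquad
\big(-\tfrac12\nabla^2+V+c_0\rho\big)w=(\mu-q)w,
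\label{polar}
\end{equation}
with $\rho=u^2+|w|^2$ and $\mathbf d=({\rm Re}\,w,{\rm Im}\,w,u)/\sqrt\rho$.

Let $\mathcal D=\{\psi\in H^2(\mathbb R^3):r^2\psi\in L^2\}$ be the domain of the harmonic oscillator. It embeds continuously in the space of continuous functions vanishing at infinity. By a \emph{stationary knot} we mean a smooth solution of Eq.~(\ref{polar}) with $u,w\in\mathcal D$, with $\rho>0$ everywhere, with $\mathbf d\to\mathbf e_z$ as $r\to\infty$, and with Hopf charge $Q_{\rm H}\neq0$. Here $Q_{\rm H}$ is the linking number of the preimages of two regular values of $\mathbf d$. The reflection $z\to-z$ reverses its sign, so we only construct positive charges.

\emph{Oscillator variables.} Let $(s,\varphi,z)$ be cylindrical coordinates, and put
\[
V_\omega=\tfrac12(s^2+\omega^2z^2),\qquad t=s^2,\qquad \zeta=\sqrt\omega\,z,\qquad \Phi=e^{-(t+\zeta^2)/2}.
\]
Then $(-\frac12\nabla^2+V_\omega)(\Phi U)=\Phi\,(1+\frac\omega2+\N_\omega)U$, where
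\begin{equation}
\N_\omega=\N_\perp+\omega\N_\zeta,\qquad
\N_\perp=-\tfrac12(\partial_x^2+\partial_y^2)+x\partial_x+y\partial_y,\qquad
\N_\zeta=-\tfrac12\partial_\zeta^2+\zeta\partial_\zeta .
\end{equation}
The operator $\N_\omega$ is self-adjoint, with domain $\Phi^{-1}\mathcal D$, for the inner product $\langle U,U'\rangle=\pi^{-3/2}\,{\rm Re}\int U^*U'\Phi^2\,dx\,dy\,d\zeta$. In terms of Laguerre and Hermite polynomials, its eigenfunctions of angular momentum $0$ and $1$ are
\begin{equation}
L_k(t)H_j(\zeta)\quad(k\ge0),\qquad (x+iy)L_k'(t)H_j(\zeta)\quad(k\ge1),
\label{modes}
\end{equation}
with eigenvalues $2k+\omega j$ and $2k-1+\omega j$.

Throughout, $n=2Q$. The polynomial $L_n$ has $n$ simple positive zeros, satisfies $L_n(0)=1$, and tends to $+\infty$. Its critical points are therefore nondegenerate. They consist of $Q$ minima, where $L_n<0$, and $Q-1$ maxima, where $L_n>0$.

\medskip
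\noindent\textbf{Lemma.} \emph{Let $u=u(s,z)$ and $w=e^{i\varphi}(f+ig)$ be smooth, with $f(s,z)$ and $g(s,z)$ real. Suppose that $\rho>0$, that $\mathbf d\to\mathbf e_z$ at infinity, and that $u>0$ on the $z$ axis. Suppose also that the common zeros of $f$ and $g$ in $\{u<0\}$ are nondegenerate. Then}
\begin{equation}
Q_{\rm H}=\sum_{f=g=0,\ u<0}{\rm sgn}\,\frac{\partial(f,g)}{\partial(s,z)} .
\label{count}
\end{equation}

\noindent\emph{Proof.} The value $-\mathbf e_z$ is regular, and its preimage, the core, has one coaxial circle for each term of the sum. The preimage of a nearby value is given by $(f+ig)/\sqrt\rho=\delta e^{-i\varphi}$ and $u<0$. It has one curve near each circle, with parallel orientation. As $\varphi$ increases by $2\pi$, this curve goes once around the zero in the $(s,z)$ plane, clockwise if the Jacobian is positive. Since $\mathbf e_z\times\mathbf e_s=\mathbf e_\varphi$, a clockwise turn is right-handed and contributes $+1$ to the linking number. A counterclockwise turn contributes $-1$. Different coaxial circles are unlinked, so there are no cross terms. \hfill$\square$

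\section{Integer knot solitons}
\subsection{Closed-form knots}
Set $\omega=2$ and define the polynomials
\begin{equation}
U=L_n(t)+\eta H_n(\zeta),\qquad W=(x+iy)\,(\partial_t+i\partial_\zeta)U .
\label{closed}
\end{equation}
Choose $\eta>0$ so small that $\eta|H_n(\zeta_*)|<\min\{1,|L_n(t_*)|\}$ for all critical points $\zeta_*$ of $H_n$ and $t_*$ of $L_n$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $Q\ge1$, $\rho_0>0$ and $c_0,c_2\in\mathbb R$. Then $(u,w)=\sqrt{\rho_0}\,\Phi\,(U,W)$ is a stationary knot of charge $Q$, with $q=1$ and $\mu=4Q+2$, in the scalar trap}
\begin{equation}
V=\tfrac12(s^2+4z^2)-c_0\rho_0\,\big(U^2+|W|^2\big)\,e^{-s^2-2z^2}.
\label{shaped}
\end{equation}

\noindent\emph{Proof.} We have $V+c_0\rho=V_2$. By Eq.~(\ref{modes}), $\N_2U=2nU$ and $\N_2W=(2n-1)W$. Hence Eq.~(\ref{polar}) holds.

On the axis, $U=1+\eta H_n>0$. At large distance, $U\ge c\,(t+|\zeta|)^n$ with $c>0$, while $W=O\big((t+|\zeta|)^{n-1/2}\big)$. Hence $\mathbf d\to\mathbf e_z$.

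Off the axis, $W$ vanishes exactly at the critical points $(t_*,\zeta_*)$ of $U$. There $U$ is nonzero and has the sign of $L_n(t_*)$. So $\rho>0$ everywhere, and the points counted in Eq.~(\ref{count}) are those for which $t_*$ is a minimum of $L_n$. At such a point the Jacobian has the sign of $H_n''(\zeta_*)$. Since $H_n$ has $Q$ minima and $Q-1$ maxima, each of the $Q$ minima of $L_n$ contributes a total of $+1$. \hfill$\square$

\medskip
For example, $Q=1$ and $\eta=1/4$ give
\[
U=\tfrac12(t-2)^2+\zeta^2-\tfrac32,\qquad W=(x+iy)(t-2+2i\zeta).
\]
The core is the circle $s=\sqrt2$, $z=0$, and $\mathbf d$ is horizontal on the torus $U=0$ around it.

Compensating the mean field with the trap is a standard device \cite{Bronski}. The content of Theorem 1 is that a single spin-independent potential supports all three components of a knot of any charge. We next remove the compensating term.

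\subsection{Knots in a harmonic trap}
\noindent\textbf{Theorem 2.} \emph{Let $Q\ge1$, $c_0>0$ and $c_2\in\mathbb R$. There is $\delta_Q>0$ with the following property. For every aspect ratio}
\[
\omega\in(2,\,2+\delta_1)\quad(Q=1),\qquad \omega\in(4Q-2-\delta_Q,\,4Q-2)\quad(Q\ge2),
\]
\emph{there are $\mu$ and $q$ such that Eq.~(\ref{gpe}) with $V=V_\omega$ has a stationary knot of charge $Q$. Its core consists of $Q$ concentric circles in the plane $z=0$. As $\omega\to4Q-2$, we have $q\to1$, $\mu\to6Q$ and $\max\rho\to0$.}

\medskip
The proof has four steps. We construct a branch of solutions, find the axial tail of its first correction, control the full solution at infinity, and count the charge.

\subsubsection*{Step 1: the branch}
For weights $\alpha,\beta,\gamma>0$ and $\epsilon>0$, write
\[
u=\sqrt{\epsilon\gamma/c_0}\;\Phi U,\qquad w=\sqrt{\epsilon/c_0}\;\Phi\,(\sqrt\alpha\,A+i\sqrt\beta\,B).
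\]
The unknowns lie in three symmetry sectors. The function $U(s,\zeta)$ is real and even in $\zeta$. Further, $A=e^{i\varphi}f(s,\zeta)$ with $f$ real and even, and $B=e^{i\varphi}g(s,\zeta)$ with $g$ real and odd. Then $c_0\rho=\epsilon R$, where
\[
R=\Phi^2\big(\alpha|A|^2+\beta|B|^2+\gamma U^2\big).
\]
Multiplication by $R$ preserves each sector. With $\mu=1+\frac\omega2+\lambda$ and $q=\lambda-\nu$, Eq.~(\ref{polar}) follows from
\begin{equation}
(\N_\omega+\epsilon R-\lambda)U=0,\qquad
(\N_\omega+\epsilon R-\nu)A=0,\qquad
(\N_\omega+\epsilon R-\nu)B=0 .
\label{system}
\end{equation}
Because $\mathcal D\subset L^\infty$, the left sides are continuous polynomial maps from $(\Phi^{-1}\mathcal D)^3$ to $L^2(\Phi^2)$. They are defined for all real $\epsilon$ and all real weights. At $\epsilon=0$ a solution is
\begin{gather*}
\omega_0=2n-2,\qquad\lambda_0=2n,\qquad\nu_0=2n-1,\\
U_0=L_n(t),\qquad A_0=(x+iy)L_n'(t),\qquad B_0=(x+iy)\zeta .
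\end{gather*}
We write $R_0$ for $R$ at $\epsilon=0$, and a subscript $1$ for coefficients of first order in $\epsilon$.

\emph{The case $Q\ge2$.} Here $2\omega_0>2n$, so by Eq.~(\ref{modes}) each of the three eigenvalues is simple in its sector. We require $U-U_0\perp U_0$, $A-A_0\perp A_0$ and $B-B_0\perp B_0$, and we treat $\lambda,\nu,\omega$ as unknowns. The linearization at $\epsilon=0$ has the components
\[
(\N_{\omega_0}-\lambda_0)\delta U-\delta\lambda\,U_0,\qquad
(\N_{\omega_0}-\nu_0)\delta A-\delta\nu\,A_0,\qquad
(\N_{\omega_0}-\nu_0)\delta B+(\delta\omega-\delta\nu)B_0 .
\]
It is an isomorphism. The implicit function theorem gives a solution that is analytic in $\epsilon$ and the weights. Projection on $U_0$, $A_0$ and $B_0$ gives
\begin{equation}
\lambda_1=\langle L_n,R_0L_n\rangle,\qquad
\omega_1=\frac{\langle A_0,R_0A_0\rangle}{\langle A_0,A_0\rangle}-\frac{\langle B_0,R_0B_0\rangle}{\langle B_0,B_0\rangle}.
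\label{first}
\end{equation}
For $(\alpha,\beta,\gamma)=(0,1,0)$ we have $R_0=te^{-t}\zeta^2e^{-\zeta^2}$. The bound $te^{-t}\le1/e$ then gives $\sqrt2\,\omega_1\le\frac1{4e}-\frac3{32}<0$. We fix $\beta=1$ and take $\alpha,\gamma>0$ small, so that $\omega_1<0$ and $\lambda_1>0$. Step 2 imposes one more smallness condition on $\alpha$ and $\gamma$.

\emph{The case $Q=1$.} The eigenspace of $U$ is now spanned by $L_2$ and $h=2\zeta^2-1$, with $\langle h,h\rangle=2$. Take $U_0=L_2+bh$ with a parameter $b$, and require $U-U_0\perp L_2,h$. Replace the right side of the first equation in (\ref{system}) by $\kappa h$, with a new unknown $\kappa$. The linearization gains the term $(2b\,\delta\omega-\delta\kappa)h$ and is again an isomorphism. We obtain a solution that is analytic in $\epsilon$, $b$ and the weights, with $\kappa=0$ at $\epsilon=0$. It remains to solve $\kappa/\epsilon=0$ for $b$.

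For $(\alpha,\beta,\gamma)=(1,0,0)$ we have $R_0=t(t-2)^2e^{-t-\zeta^2}$. With $c=1/(64\sqrt2)$, elementary integrals give
\[
\langle L_2,R_0L_2\rangle=11c,\qquad\langle L_2,R_0h\rangle=-2c,\qquad\langle h,R_0h\rangle=18c,\qquad\omega_1=20c-8c=12c .
\]
The formula for $\omega_1$ is still the one in Eq.~(\ref{first}). Projecting the equation for $U$ on $L_2$ and on $h$, we find
\[
\lambda_1=(11-2b)c,\qquad
2\kappa_1=(18b-2)c+2b(2\omega_1-\lambda_1)=2c\,(2b^2+22b-1).
\]
The last expression has the simple root $b=(\sqrt{123}-11)/2\in(0,1)$. A second use of the implicit function theorem solves $\kappa/\epsilon=0$ for $\alpha=1$ and small $\epsilon,\beta,\gamma$. We fix $\beta,\gamma>0$ so small that $\omega_1>0$ and that the limit of $b$ as $\epsilon\to0$ lies in $(0,1)$. From now on $b$ denotes this limit.

In both cases $\omega=\omega_0+\epsilon\omega_1+O(\epsilon^2)$, so small $\epsilon>0$ covers an interval of the stated form. By elliptic regularity, $U,A,B$ are smooth and converge to $U_0,A_0,B_0$ in $C^1$ on compact sets. Moreover $R\to R_0$ uniformly on $\mathbb R^3$.

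\subsubsection*{Step 2: the axial tail for $Q\ge2$}
The nodal surfaces of $U_0=L_n(t)$ are infinite cylinders, so $\mathbf d$ has no limit at infinity when $\epsilon=0$. We claim that for each fixed $S$,
\begin{equation}
U_1=C_*|\zeta|^{n/(n-1)}\big(1+o(1)\big)\quad\text{as }|\zeta|\to\infty,\text{ uniformly for }s\le S,\text{ with }C_*>0 .
\label{tail}
\end{equation}

The first-order equation is $(\N_{\omega_0}-2n)U_1=(\lambda_1-R_0)L_n$. Expand $U_1=\sum_kL_k(t)y_k(\zeta)$, where each $y_k$ is even and lies in $L^2(e^{-\zeta^2})$. Then
\begin{equation}
(\N_\zeta-a_k)y_k=G_k\equiv\omega_0^{-1}\big[\lambda_1\delta_{kn}-(v_k+\tilde v_k\zeta^2)e^{-\zeta^2}\big],\qquad a_k=\frac{n-k}{n-1},
\label{ode}
\end{equation}
where
\[
v_k=\int_0^\infty e^{-2t}L_kL_n\big(\alpha\,tL_n'^{\,2}+\gamma L_n^2\big)dt,\qquad
\tilde v_k=\int_0^\infty e^{-2t}\,t\,L_kL_n\,dt .
\]
Differentiating $\int_0^\infty e^{-\sigma t}L_k\,dt=(\sigma-1)^k\sigma^{-k-1}$ at $\sigma=2$ shows that $v_k$ and $\tilde v_k$ decay exponentially in $k$. It also gives $\tilde v_0=(1-n)2^{-n-2}$.

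\emph{Modes with $k>n$.} Here $a_k\le-1/(n-1)$. The Ornstein-Uhlenbeck semigroup $e^{-\tau\N_\zeta}$ is a contraction on $L^\infty$, so $\sup|y_k|\le\sup|G_k|/|a_k|$. Since $|L_k(t)|\le e^{t/2}$ for $t\ge0$ \cite{DLMF}, the sum of these modes is bounded for $s\le S$.

\emph{The mode $k=n$.} Here $y_n'=2e^{\zeta^2}\int_\zeta^\infty e^{-\tau^2}G_n\,d\tau=O(1/\zeta)$, so $y_n=O(\ln\zeta)$.

\emph{Modes with $k<n$.} Here $a=a_k\in(0,2)$. The even solution of the homogeneous equation is Kummer's function $M_a={}_1F_1(-\frac a2;\frac12;\zeta^2)$. It satisfies
\[
M_a\sim\frac{\sqrt\pi}{\Gamma(-a/2)}\,e^{\zeta^2}\zeta^{-a-1}\quad(\zeta\to+\infty),\qquad
\int_{\mathbb R}e^{-\sigma\zeta^2}M_a\,d\zeta=\sqrt{\frac\pi\sigma}\Big(1-\frac1\sigma\Big)^{a/2}\quad(\sigma>1).
\]
The first formula is standard \cite{DLMF}, and the second follows by integrating the series term by term. Equation (\ref{ode}) and evenness give
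\[
e^{-\zeta^2}(M_a'y_k-M_ay_k')=I(\zeta)\equiv2\int_0^\zeta e^{-\tau^2}M_aG_k\,d\tau .
\]
Since $M_a\notin L^2(e^{-\zeta^2})$, it follows that $y_k=M_a\int_\zeta^\infty e^{\tau^2}M_a^{-2}I\,d\tau$ for large $\zeta$. Therefore
\begin{equation}
\lim_{\zeta\to\infty}\frac{y_k}{\zeta^{a}}=\frac{\Gamma(-a/2)}{2\sqrt\pi}\,I(\infty)
=-\frac{\Gamma(-a/2)}{2^{(a+3)/2}\,\omega_0}\Big[v_k+\frac{1-a}4\,\tilde v_k\Big].
\end{equation}

For $k\ge1$ we have $a_k\le1$, so all these modes together are $O(|\zeta|)$ for $s\le S$. For $k=0$ we have $a_0=n/(n-1)>1$ and $\Gamma(-a_0/2)<0$, and the bracket equals $v_0+2^{-n-4}$. This is positive when $\alpha$ and $\gamma$ are small, which proves Eq.~(\ref{tail}).

\subsubsection*{Step 3: the full solution at infinity}
The expansion in $\epsilon$ is not uniform in $\zeta$. We therefore use it only on a fixed compact set, and use barriers outside that set. Fix $S$ so that $S^2/2>2+\omega_0/2+2n$ and $L_n(t)\ge2$ for $t\ge S^2$. For $Z\ge S$, let $\mathcal C=\{s\le S,\ |\zeta|\le Z\}$. For small $\epsilon$ we have $V_\omega>\mu$ outside $\mathcal C$.

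This gives a comparison principle on the exterior $\Omega$ of $\mathcal C$, or of any larger cylinder. Let $\sigma\le\lambda$. Suppose that $(\N_\omega+\epsilon R-\sigma)T\ge0$ in $\Omega$, that $T\ge0$ on $\partial\Omega$, and that $\Phi T\to0$ at infinity. Then $T\ge0$ in $\Omega$. Indeed, $\Phi T$ is a supersolution of a Schr\"odinger operator with positive potential, so it cannot have a negative minimum.

Put $\LL=\N_\omega+\epsilon R-\lambda$ and $\xi=\sqrt{1+\zeta^2}$. We have $\N_\perp t\le2t$ and $\N_\zeta\xi\le\xi$, and $\lambda_0=\omega_0+2\ge4$. Hence, for small $\epsilon$,
\begin{equation}
\LL1\le-1,\qquad\LL t\le0,\qquad\LL\xi\le0 .
\label{sub}
\end{equation}
We now show that, for small $\epsilon>0$,
\begin{equation}
U>0\ \text{on the axis and on}\ \{\zeta=0,\ s\ge S\},\qquad U\to+\infty\ \text{as}\ r\to\infty .
\label{positive}
\end{equation}

\emph{The case $Q=1$.} Since $0<b<1$, the function $U_0=L_2+b(2\zeta^2-1)$ is positive on the axis. It is also positive on $\partial\mathcal C$ if $Z$ is large. For small $\epsilon$, $U$ is therefore positive on $\partial\mathcal C$ and on the part of the axis inside $\mathcal C$. By comparison, $U\ge c'(t+\xi)$ outside $\mathcal C$ for some $c'>0$. This gives (\ref{positive}).

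\emph{The case $Q\ge2$.} We have $\LL L_n=\epsilon\,[R-\lambda_1+O(\epsilon)]L_n$. Recall that $\lambda_1>0$, that $R\to R_0$ uniformly, and that $R_0\to0$ uniformly as $t\to\infty$. So $\LL L_n<0$ beyond a fixed value of $t$. Consequently $\LL L_n\le\epsilon E$ everywhere, with a constant $E>0$ independent of $\epsilon$. By Eq.~(\ref{sub}), the function
\[
\underline U=(1-\epsilon D)L_n+\epsilon(E+\xi)
\]
satisfies $\LL\underline U\le0$ whenever $0\le\epsilon D<1$.

By Eq.~(\ref{tail}), $U_1-\xi\to+\infty$ as $|\zeta|\to\infty$, uniformly for $s\le S$. Since $L_n(S^2)>0$, we can choose $D>0$ so that
\[
U_1+DL_n-E-\xi\ge1
\]
on the whole cylinder $s=S$. We then choose $Z$ so that the same inequality holds on the two discs $|\zeta|=Z$, $s\le S$. Neither choice depends on $\epsilon$.

On the compact set $\partial\mathcal C$ we now have $U-\underline U\ge\epsilon+O(\epsilon^2)>0$. By comparison, $U\ge\underline U$ outside $\mathcal C$. On the part of the axis inside $\mathcal C$ we have $U=1+O(\epsilon)$. This gives (\ref{positive}).

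\emph{The boundary condition.} Let $\theta=\nu/\lambda\in(0,1)$. Wherever $U>0$, concavity of the power $\theta$ gives $\N_\omega U^\theta\ge\theta U^{\theta-1}\N_\omega U$. Hence
\[
(\N_\omega+\epsilon R-\nu)U^\theta\ge(1-\theta)\,\epsilon R\,U^\theta\ge0 .
\]
Also $\Phi U^\theta=\Phi^{1-\theta}(\Phi U)^\theta\to0$ at infinity. Take a cylinder containing $\mathcal C$ outside which $U\ge1$, and compare a large multiple of $U^\theta$ with the real and imaginary parts of $\pm A$ and $\pm B$. This gives $|A|+|B|\le{\rm const}\cdot U^\theta$ there. Thus $|w|/u=O(U^{\theta-1})\to0$, and $\mathbf d\to\mathbf e_z$.

\subsubsection*{Step 4: the charge}
Since $R\ge0$, the second eigenvalue of $\N_\omega+\epsilon R$ in the sector of $B$ is at least $3+\omega$. This exceeds $\nu$, so $\nu$ is the lowest eigenvalue in that sector and is simple. Replacing $g$ by $|g|\,{\rm sgn}\,\zeta$ leaves the Rayleigh quotient unchanged, so $g$ has one sign for $\zeta>0$. By the strong maximum principle, $g\ne0$ whenever $s>0$ and $\zeta\ne0$. Thus $w$ can vanish only on the axis and in the plane $\zeta=0$.

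In that plane, $U>0$ for $s\ge S$, and also for $s\le s_0$ with a small fixed $s_0$. On $[s_0,S]$, the function $f(s,0)$ converges in $C^1$ to $sL_n'(s^2)$. Its zeros there are therefore simple, with exactly one near each critical point of $L_n$.

At each such zero, $U$ is nonzero and has the sign of $L_n$. For $Q=1$ this holds because $U_0=-1-b$ at $t=2$, $\zeta=0$. Hence $\rho>0$ everywhere, and the core consists of the $Q$ circles near the minima of $L_n$. On these circles $\partial_sf>0$, $\partial_\zeta f=0$ and $\partial_\zeta g>0$. Equation (\ref{count}) gives $Q_{\rm H}=Q$. \hfill$\square$

\subsection{Selection rule}
The knots of Theorem 2 emerge from special aspect ratios. A restriction of this kind is unavoidable, even without axial symmetry of the solution.

\medskip
\noindent\textbf{Theorem 3.} \emph{Consider a sequence of stationary knots in harmonic traps $V_{\omega_i}$, with $\omega_i\to\omega_*>0$, with $\mu_i$ and $q_i$ bounded, and with $\max|c_0\rho_i|\to0$. Then $\omega_*$ is an even integer divided by an odd integer. In particular, no such sequence exists in a spherical trap.}

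\medskip
\noindent\emph{Proof.} Suppose that $\omega_*$ is not of this form. Two oscillator states of equal energy, with transverse and axial quantum numbers $(n_\perp,j)$, satisfy $\Delta n_\perp+\omega_*\Delta j=0$. If $\omega_*$ is irrational or odd/even, then $\Delta j$ is even, and we let $P$ be the reflection $z\to-z$. If $\omega_*$ is odd/odd, then $\Delta n_\perp+\Delta j$ is even, and we let $P$ be the inversion $\mathbf r\to-\mathbf r$. In each case $P$ reverses orientation and acts as a sign on every eigenspace of the limiting oscillator.

We work in the variables $(x,y,\zeta)$, where the oscillator eigenbasis does not depend on $\omega$. Pass to a subsequence on which $\mu_i$ and $\mu_i-q_i$ converge. Let $\sigma$ and $\sigma'$ be the signs of $P$ on the eigenspaces at the two limits, taking $+1$ if a limit is not an eigenvalue.

Both $\mathbf v=(u,w)$ and $\tilde{\mathbf v}=(\sigma u\circ P,\ \sigma'w\circ P)$ solve Eq.~(\ref{polar}). Each component of $\mathbf v-\tilde{\mathbf v}$ is orthogonal to the corresponding limiting eigenspace. On the orthogonal complements, the linear part of Eq.~(\ref{polar}) has a spectral gap $\Delta_0>0$ that is uniform for large $i$. Subtracting the two equations gives
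\[
\Delta_0\|\mathbf v-\tilde{\mathbf v}\|_2\le|c_0|\,\big\||\mathbf v|^2\mathbf v-|\tilde{\mathbf v}|^2\tilde{\mathbf v}\big\|_2\le3\max|c_0\rho_i|\;\|\mathbf v-\tilde{\mathbf v}\|_2 .
\]
So $\mathbf v=\tilde{\mathbf v}$ for large $i$. The boundary condition forces $\sigma=1$, and then $\mathbf d\circ P$ is a rotation of $\mathbf d$ about $\mathbf e_z$. A rotation preserves $Q_{\rm H}$, while $P$ reverses it. Hence $Q_{\rm H}=0$, a contradiction. \hfill$\square$

\subsection{Uniform system}
For $V=0$, a localized solution of Eq.~(\ref{polar}) obeys the virial identity $\int(|\nabla u|^2+|\nabla w|^2+\frac32c_0\rho^2)=0$. A trap is therefore necessary when $c_0>0$. In the uniform attractive setting of Ref.~\cite{LiuYang}, an integer charge can still be reached in closed form by a crystal, provided $c_2=0$.

Write ${\rm s}_j,{\rm c}_j,{\rm d}_j$ for the Jacobi functions ${\rm sn},{\rm cn},{\rm dn}$ of $kx_j$ with parameter (squared modulus) $m=2/3$. Let $K$ be the quarter period. Define
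\begin{equation}
\psi_1=\sqrt{\rho_0}\,\Big(\tfrac2{\sqrt3}\,{\rm c}_1{\rm c}_2{\rm c}_3+i\,{\rm d}_1{\rm d}_2{\rm s}_3\Big),\qquad
\psi_0=0,\qquad
\psi_{-1}=\sqrt{\rho_0}\,\big({\rm s}_1{\rm d}_2{\rm d}_3+i\,{\rm d}_1{\rm s}_2{\rm d}_3\big).
\label{crystal}
\end{equation}
This carries the planar separation method of Refs.~\cite{LiuYang,Zhang} over to all three directions. The arrangement of the zeros is that of the cubic Skyrme crystal \cite{Crystal}.

\medskip
\noindent\textbf{Theorem 4.} \emph{The state (\ref{crystal}) solves Eq.~(\ref{gpe}) with $V=q=c_2=0$, $c_0\rho_0=-2k^2$ and $\mu=-7k^2/6$. Its density is at least $\rho_0/3$. The pseudo-spin of $(\psi_1,\psi_{-1})$ has Hopf charge of magnitude $4$ per cube of side $4K/k$.}

\medskip
\noindent\emph{Proof.} Let $e_1,e_2,e_3$ be the elementary symmetric functions of ${\rm s}_1^2,{\rm s}_2^2,{\rm s}_3^2$. At $m=2/3$ the mixed terms in the density cancel:
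\[
\rho/\rho_0=\tfrac43(1-e_1+e_2-e_3)+(e_1-2me_2+3m^2e_3)=\tfrac13(4-e_1)\ge\tfrac13 .
\]
The functions ${\rm dn},{\rm cn},{\rm sn}$ are eigenfunctions of $-\partial^2+2m\,{\rm sn}^2$ with eigenvalues $m$, $1$ and $1+m$. Since $1+3m=3$, all four products in Eq.~(\ref{crystal}) are eigenfunctions of $-\frac12\nabla^2+\frac23k^2e_1$ with the same eigenvalue $\frac32k^2$. Substituting $e_1=4-3\rho/\rho_0$ gives Eq.~(\ref{gpe}).

The normalized spinor $(\psi_1,\psi_{-1})/\sqrt\rho$ maps the periodic cell to $S^3$. It equals $(1,0)$ exactly where all ${\rm s}_j=0$ and ${\rm c}_1{\rm c}_2{\rm c}_3=1$, which happens at four points. At each of them the other three products have Jacobian $k^3{\rm c}_1{\rm c}_2{\rm c}_3=k^3$. The degree therefore has magnitude $4$. The pseudo-spin is the composition of this map with the Hopf fibration. It thus has zero flux through every face of the cell, and its Hopf charge equals the degree. \hfill$\square$

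\section{Summary}
The interacting spin-1 GPEs have finite-energy stationary knots of every nonzero integer Hopf charge, for either sign of the spin-dependent coupling. They exist in closed form at any atom number in the trap (\ref{shaped}). For weak repulsion they also exist in ordinary harmonic traps with a uniform quadratic Zeeman shift close to one radial quantum, and a parity rule restricts the aspect ratios from which they can emerge.

Three questions remain open. We have not addressed the dynamical stability of any of these states. Theorem 2 does not estimate $\delta_Q$, and it does not follow the branches into the Thomas-Fermi regime. Finally, the trap-free crystal requires $c_2=0$, and we do not have a closed-form counterpart for $c_2\ne0$.

\end{document}
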